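\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{{\cal H}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bb}{{\bf b}}
\newcommand{\bm}{{\bf m}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\sect}[1]{\bigskip\begin{center}\bf #1\end{center}\medskip}
\newcommand{\claim}[2]{\bigskip{\bf #1.} {\it #2}\bigskip}

\begin{document}

\begin{center}
\bf SIMILARITY CRITERION AND COMPLETE WAVE OPERATORS\\
FOR NON-SELFADJOINT SCHROEDINGER OPERATORS\\
BEYOND KATO SMOOTHNESS
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\bf Abstract.} We find necessary and sufficient conditions for a Schroedinger operator with complex potential on the half-axis to have complete wave operators, and to be similar to a selfadjoint or normal operator. The potential need be neither small nor integrable. The class considered contains every locally integrable compact perturbation of the Dirichlet form, and nothing is assumed about eigenvalues, spectral singularities or zero energy. Similarity is equivalent to linear growth of the resolvent, and also to an explicit condition on the Jost function. The constant defining the class is sharp for the latter criterion, and the resolvent test fails at every rate of decay slower than $x^{-2}$.

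\bigskip

{\bf Keywords:} wave operators, similarity, resolvent test, transformation operator, Muckenhoupt weight

\bigskip

{\bf 2020 Mathematics Subject Classification:} 34L25, 47A40, 47B28

\sect{\S\,1. Introduction}

Let $L=-d^2/dx^2+V(x)$ be the Schroedinger operator on the half-axis with complex potential and Dirichlet condition, and let $T$ correspond to $V=0$. Kato's theory of smooth perturbations [1] shows that wave operators implement similarity of $L$ and $T$ when $\int x|V|\,dx<1$. What replaces this result for large perturbations is a problem of the same age. For bounded potentials with finite first moment it was treated by Stepin [2], following Naimark [3], Levin [4] and Stankevich [5]: if the Jost function has no real zeroes (spectral singularities), then the eigenvalues are finite in number and the wave operators are complete. Later work [6]--[8] admits finitely many spectral singularities of finite order. These results rest on rapid decay of $V$ or on Kato smoothness of $|V|^{1/2}$, which already forces $V$ to be integrable. Similarity has also been studied for the exactly solvable potentials $c/x^2$, see [9].

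From the abstract point of view there are integral criteria of similarity [10], which are hard to verify, and there is the simple necessary condition of linear resolvent growth
\begin{equation}
\|(L-\la I)^{-1}\|\,\leqslant\,C\,/\,\dist(\la,\sigma(L)). \label{lrg}
\end{equation}
The assertion that (\ref{lrg}) implies similarity to a normal operator is called the resolvent test. It is valid for certain classes of contractions [11], but fails for rank one perturbations of unitary operators [12].

In this paper the problems of similarity and completeness are solved for a class of potentials defined by the size of the antiderivative of $V$, and not by that of $|V|$. It includes non-integrable and non-decaying potentials, to which smooth perturbation theory does not apply. No spectral hypotheses are imposed. The Jost function $e(k)$ may vanish or be unbounded on the real axis, and its zeroes in the upper half-plane are allowed to accumulate. Absence of spectral singularities is replaced by boundedness of the scattering function $e(-k)/e(k)$, and the resolvent test is shown to be valid. Two examples mark the limits of the theory. The second of them is a Schroedinger operator with integrable potential and real spectrum which satisfies (\ref{lrg}) and is not similar to a selfadjoint operator.

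The main step is to prove that Levin's transformation operator [4] remains bounded and invertible in our class. The representation $V=Q'+Q^2$ with $Q$ of Coulomb size was used for real potentials by Damanik and Killip [14]. A link between transformation operators and Muckenhoupt weights was found, for selfadjoint Jacobi matrices, by Volberg and Yuditskii [15]. Our examples use the Darboux transformation and Pearson's method of sparse potentials [16].

\sect{\S\,2. Statement of basic results}

Let $V$ be complex-valued and integrable on finite segments of $[0,\infty)$. The domain of $L$ consists of those $u\in\cH={\rm L}_2(\R_+)$ for which $u'$ is locally absolutely continuous, $-u''+Vu\in\cH$ and $u(0)=0$. Our only assumption is that
\begin{equation}
V=Q'+Q^2\ \mbox{ for large }x,\qquad \limsup_{a\to\infty}\,a\int_a^\infty|Q|^2dx\,<\,\frac14\,, \label{H}
\end{equation}
with a complex-valued $Q$. It holds (see Section 3) whenever
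\begin{equation}
V=-\Gamma',\qquad \limsup_{a\to\infty}\,a\int_a^\infty|\Gamma|^2dx\,<\,\frac1{16}\,. \label{G}
\end{equation}
By a theorem of Maz'ya and Verbitsky [13], the upper limit in (\ref{G}) is zero if the form $\int V|u|^2dx$ is compact relative to the Dirichlet form $\int|u'|^2dx$. Condition (\ref{G}) covers all potentials with finite first moment, those with $\limsup x^2|V|<1/4$, the potentials $c\,x^{-1}\sin2x$ with $|c|<1/\sqrt2$, and $c\sin x^3$ with any $c\in\C$.

Below ${\rm H}_2^\pm$ are the Hardy classes in $\C_\pm$, and for complex $k$ we write $y={\rm Im}\,k$.

\claim{Theorem 1}{Under condition {\rm(\ref{H})} the equation $-u''+Vu=k^2u$, $k\in\C_+$, has a solution $e(x,k)\sim e^{ikx}$, $x\to\infty$, of the form
$$
e(x,k)=e^{ikx}+\int_x^\infty K(x,t)e^{ikt}dt,\qquad K(x,\cdot)\in{\rm L}_2(x,\infty).
$$
The operator $I+K$ is bounded and boundedly invertible in $\cH$, and
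$$L=(I+K)\,T_e\,(I+K)^{-1},$$
where $T_e=-d^2/dx^2$ is defined on the functions $u\in W_2^2(\R_+)$ satisfying
$$\beta(u):=u(0)+\int_0^\infty K(0,t)u(t)\,dt=0.$$}

Thus the Jost function $e(k)=e(0,k)$ belongs to $1+{\rm H}_2^+$ and determines $L$ up to similarity. The spectrum of $L$ consists of $[0,\infty)$ and the eigenvalues $k_j^2$, where $k_j$ are the zeroes of $e$ in $\C_+$. The scattering function
$$S(k)=e(-k)/e(k)$$
is defined for almost all real $k$. Denote by $\cH_d$ the closed linear span of the root vectors of $L$.

\claim{Theorem 2}{Assume {\rm(\ref{H})}. A decomposition $\cH=\cH_c\,\dot+\,\cH_d$, with $\cH_c$ invariant under the resolvent and $L_c=L|\cH_c$ similar to a selfadjoint operator, exists if and only if $S\in{\rm L}_\infty(\R)$. In this case $\cH_c$ can be chosen so that, with $P$ the projection onto $\cH_d$ parallel to $\cH_c$, the wave operators
$$
W_\pm=\mathop{\mbox{\rm s-lim}}_{t\to\pm\infty}e^{itL_c}(I-P)e^{-itT},\qquad
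Z_\pm=\mathop{\mbox{\rm s-lim}}_{t\to\pm\infty}e^{itT}e^{-itL_c}(I-P)
$$
exist and are complete: $Z_\pm W_\pm=I$, $\,W_\pm Z_\pm=I-P$, $\,L_c=W_\pm TZ_\pm|\cH_c$. The scattering operator $Z_+W_-$ multiplies the sine transform by $S(k)$.}

\claim{Theorem 3}{Under condition {\rm(\ref{H})} the following are equivalent:

\smallskip
$(a)$ $L$ is similar to a normal operator;

$(b)$ the resolvent of $L$ satisfies {\rm(\ref{lrg})};

$(c)$ $S\in{\rm L}_\infty(\R)$, the zeroes $k_j$ are simple, and $\ \inf_j\prod_{l\ne j}\big|\frac{k_j-k_l}{k_j-\overline{k_l}}\big|>0$.

\smallskip\noindent
Further, $L$ is similar to a selfadjoint operator if and only if $\|(L-\la I)^{-1}\|\leqslant C/|{\rm Im}\,\la|$ for all non-real $\la$. It is similar to $T$ if and only if $S\in{\rm L}_\infty(\R)$ and $e$ has no zeroes in $\C_+$.}

For potentials with finite first moment and $e(0)\ne0$, boundedness of $S$ just means absence of spectral singularities, and we recover the result of [2]. Theorems 1--3 are proved in Sections 3--5. Sections 6 and 7 show that their hypothesis is essential.

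\claim{Theorem 4}{$(i)$ There is a smooth potential with $x^2V(x)\to3/4$, satisfying {\rm(\ref{H})} with the upper limit equal to $1/4$, for which $e$ has no zeroes in $\C_+$ and $|S|=1$, while $(a)$ and $(b)$ fail.

$(ii)$ For any positive function $\Omega(x)\to\infty$ there is a smooth, bounded, integrable potential with $|V(x)|\leqslant\Omega(x)/x^2$, for which $\sigma(L)=[0,\infty)$ and both $(b)$ and $(c)$ hold, while the group $e^{itL}$ is unbounded, so that $(a)$ fails.}

\sect{\S\,3. Transformation operator}

For $x_0\geqslant1$ put $\|Q\|_*=\sup_{a\geqslant x_0}\big(a\int_a^\infty|Q|^2dx\big)^{1/2}$. If (\ref{G}) holds, then for large $x_0$ we have $\|\Gamma\|_*\leqslant\kappa-\kappa^2$ with some $\kappa<1/2$. The map $Q\mapsto-\Gamma+\int_x^\infty Q^2dt$ is then a contraction of the ball $\|Q\|_*\leqslant\kappa$, and its fixed point satisfies (\ref{H}).

From now on fix $x_0$ and $\kappa<1/2$ such that $V=Q'+Q^2$ on $[x_0,\infty)$ and $\|Q\|_*\leqslant\kappa$. Integration by parts gives $\int_x^\infty\tau^{1/2}|Q|^2d\tau\leqslant2\kappa^2x^{-1/2}$ and $\int_t^x\tau|Q|^2d\tau\leqslant\kappa^2(1+\log(x/t))$. Hence, by the Schwarz inequality,
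\begin{equation}
\int_x^\infty\frac{|Q|}{\tau}\,d\tau\leqslant\frac\kappa x\,,\quad
\int_x^\infty\frac{|Q|}{\sqrt\tau}\,d\tau\leqslant\frac{2\kappa}{\sqrt x}\,,\quad
\int_t^x|Q|\,d\tau\leqslant\kappa\Big(\log\frac xt+\frac12\Big). \label{ineq}
\end{equation}
Put $u^{[1]}=u'-Qu$. The substitution $u=a_++a_-$, $u^{[1]}=ik(a_+-a_-)$ reduces the equation $-u''+Vu=k^2u$ on $[x_0,\infty)$ to a system for $\ba=(a_+,a_-)$:
\begin{equation}
\ba'=(ik\sigma_3+Q\sigma_1)\,\ba,\qquad
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad \sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix}. \label{sys}
\end{equation}
Its propagator from $t$ to $x$ is entire in $k$, and by (\ref{ineq}) it satisfies
\begin{equation}
\|\Phi(x,t;k)\|\,\leqslant\,C\,e^{|y|\,|x-t|}\max(x/t,\,t/x)^\kappa. \label{phi}
\end{equation}

\claim{Lemma 1}{For $k\in\C_+$ system {\rm(\ref{sys})} has a solution
$$\ba(x,k)=(e^{ikx},0)+\int_x^\infty{\bf K}(x,t)e^{ikt}dt$$
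whose kernel satisfies
\begin{equation}
\int_r^\infty|{\bf K}(x,t)|^2dt\,\leqslant\,C\,x^{-2\kappa}r^{2\kappa-1},\qquad x_0\leqslant x\leqslant r. \label{tail}
\end{equation}}

We look for $\bm=e^{-ikx}\ba$ from the equations
$$
m_+(x)=1-\int_x^\infty Qm_-\,dt,\qquad m_-(x)=-\int_x^\infty e^{2ik(t-x)}Qm_+\,dt .
$$
Regard $m_+-1$ and $m_-$ as continuous functions of $x$ with values in ${\rm H}_2^+$, and use the norm $\sup_x\sqrt x\,\max(\|m_+-1\|,\|m_-\|)$. The free term has norm at most $\sqrt\pi\kappa$ by the Plancherel theorem. The linear part has norm at most $2\kappa<1$ by (\ref{ineq}). So a solution exists, and
\begin{equation}
\|\bm(x,\cdot)-(1,0)\|\leqslant Cx^{-1/2}. \label{m}
\end{equation}
The Paley--Wiener theorem gives the required representation, and (\ref{tail}) for $r\leqslant2x$. Next, for almost all real $k$ and $r\geqslant x$,
$$
\ba(x,k)=\Phi(x,r;k)(e^{ikr},0)+\Phi(x,r;k)\big(\ba(r,k)-(e^{ikr},0)\big).
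$$
By (\ref{phi}) the first term is the Fourier transform of a distribution supported in $[x,2r-x]$. The second has ${\rm L}_2$-norm at most $C(r/x)^\kappa r^{-1/2}$. This proves (\ref{tail}) with $2r$ in place of $r$.

\medskip

For $x\geqslant x_0$ we put $e(x,k)=a_++a_-$. On $[0,x_0]$ the function $m=e^{-ikx}e(x,k)$ solves the Volterra equation
$$
m(x)=m_+(x_0)+e^{2ik(x_0-x)}m_-(x_0)-Q(x_0)h(x_0-x)m(x_0)+\int_x^{x_0}h(t-x)V(t)m(t)\,dt ,
$$
where $h(\tau)=(e^{2ik\tau}-1)/2ik$ is bounded both in ${\rm H}_2^+$ and in ${\rm H}_\infty$ for $0\leqslant\tau\leqslant x_0$. Iteration shows that $m(x)-1$ is bounded in ${\rm H}_2^+$. Thus the kernel $K$ exists, and it is square integrable over each strip $0\leqslant x\leqslant r$.

Let $\Delta_j=[2^jx_0,2^{j+1}x_0]$. By (\ref{tail}) the Hilbert--Schmidt norm of $K$ on $\Delta_i\times\Delta_j$, $i\leqslant j$, does not exceed $C2^{-(1/2-\kappa)(j-i)}$. Hence $K$ is a bounded operator.

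\claim{Lemma 2}{There is a kernel $M$ on $x_0\leqslant x\leqslant t$ such that
$$
e^{ikx}=e(x,k)+\int_x^\infty M(x,t)e(t,k)\,dt,\qquad
|M(x,t)|\leqslant\frac12\Big|Q\Big(\frac{x+t}2\Big)\Big|+\frac Ct\,.
$$}

To construct it, put $M_2=\frac12Q(\frac{x+t}2)+N$ and consider the equations
\begin{align*}
M_1(x,t)&=-\int_0^\infty Q(t+s)M_2(x+s,t+s)\,ds,\\
N(x,t)&=\int_0^{(t-x)/2}Q(t-s)M_1(x+s,t-s)\,ds .
\end{align*}
In the norm $\sup t|\cdot|$, the Schwarz inequality and (\ref{ineq}) give $\|M_1\|\leqslant\kappa^2+\kappa\|N\|$ and $\|N\|\leqslant2\kappa\|M_1\|$. So the iterations converge, and $M=M_1+M_2$ obeys the required estimate.

If $Q$ is smooth and compactly supported, then so are $M_1$ and $M_2$, and
$$
(\partial_x+\partial_t)M_1=Q(t)M_2,\qquad(\partial_x-\partial_t)M_2=-Q(t)M_1,\qquad 2M_2(x,x)=Q(x).
$$
Put $\bb=\ba+\int_x^\infty(M_1+M_2\sigma_1)\ba\,dt$. Substituting $ik\ba=\sigma_3(\ba'-Q\sigma_1\ba)$ under the integral and integrating by parts, we find from these relations that $\bb'=ik\sigma_3\bb$. Hence $\bb=(e^{ikx},0)$, and the sum of the components gives the identity of the lemma. It extends to any compactly supported $Q$ by continuity in $\|\cdot\|_*$. For general $Q$ cut it off at a point $r\to\infty$. The series for $\bm$, $M_1$, $N$ are majorized uniformly in $r$, and their terms converge by the Lebesgue theorem.

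\bigskip

{\bf Proof of Theorem 1.} The Hilbert--Schmidt norm of $M$ on $\Delta_i\times\Delta_j$ is at most $C2^{-(j-i)/2}$, so $M$ is bounded. Since the exponentials are complete, $I+M$ is a left inverse of the compression of $I+K$ to ${\rm L}_2(x_0,\infty)$. A Volterra operator with Hilbert--Schmidt kernel is quasinilpotent. Therefore this compression maps each ${\rm L}_2(x_0,r)$ onto itself, and so is invertible. For the same reason $I+K$ is invertible on ${\rm L}_2(0,x_0)$. Being block triangular, $I+K$ is invertible on $\cH$.

If $u$ is a linear combination of exponentials $e^{ikx}$, $k\in\C_+$, then $f=(I+K)u$ satisfies
$$-f''+Vf=-(I+K)u'',\qquad f(0)=\beta(u).$$
Such $u$ are dense in $W_2^2(\R_+)$. The maximal operator is closed and $f(0)$ is continuous in its graph norm, so $(I+K)T_e\subset L(I+K)$.

Choose $k$ with $e(k)\ne0$. Since $\beta(e^{ikx})=e(k)$, the operator $T_e-k^2I$ is bijective. It remains to check that $L-k^2I$ is injective. Let $s(x,k)$ be the solution with $s(0)=0$, $s'(0)=1$. Its Wronskian with $e(x,k)$ is $e(k)\ne0$, and $\ba=O(e^{-yx})$. Hence $|s|+|s^{[1]}|\geqslant ce^{yx}$ for large $x$. As $\int_x^{x+1}|Q|\,dt\to0$, comparison with the free system gives $\int_x^{x+1}|s|^2dt\geqslant ce^{2yx}$, so $s\notin\cH$. The theorem is proved.

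\medskip

The resolvents of $T_e$ and $T$ differ by an operator of rank at most one, and the root vectors of $T_e$ are spanned by $x^le^{ik_jx}$ with $l$ less than the multiplicity of $k_j$. This gives the description of the spectrum in Section 2.

\sect{\S\,4. Jost function as a Muckenhoupt weight}

Put $n=0$ if $s^{[1]}(x_0,0)\ne0$, and $n=1$ otherwise; the second case allows for a resonance at zero energy. Define
$$
e_1(k)=\Big(\frac{k+i}k\Big)^ne(k),\qquad
\bv(x,k)=\Big(\frac{k+i}k\Big)^n\big(iks+s^{[1]},\ iks-s^{[1]}\big).
$$
The vector $\bv$ solves (\ref{sys}), and computing the Wronskian we get
\begin{equation}
e_1(k)=\det\big(\bv(x,k),\ba(x,k)\big),\qquad x\geqslant x_0. \label{det}
\end{equation}
Since $s$ is even in $k$, the function $\bv(x_0,k)$ is entire and of exponential type. It does not vanish on $\R$, and $s'=\cos kx_0+o(1)$, $ks=\sin kx_0+o(1)$ at $x_0$ as $k\to\pm\infty$. So $|\bv(x_0,k)|\asymp1$ on $\R$, and $\partial_k\bv(x_0,k)$ is bounded in the strip $|y|\leqslant1$.

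\claim{Lemma 3}{If $x\geqslant x_0$, $k'$ is real and $|{\rm Im}\,k|\leqslant1/x$, then
$$|\bv(x,k)-\bv(x,k')|\,\leqslant\,Cx\,|k-k'|\,|\bv(x,k')|.$$}

By variation of constants the difference equals
$$
\Phi(x,x_0;k)\big(\bv(x_0,k)-\bv(x_0,k')\big)+i(k-k')\int_{x_0}^x\Phi(x,t;k)\sigma_3\bv(t,k')\,dt .
$$
By (\ref{phi}) we have $|\bv(t,k')|\leqslant C(x/t)^\kappa|\bv(x,k')|$, and in particular $1\leqslant Cx^\kappa|\bv(x,k')|$. The two terms are thus bounded by $C|k-k'|\,|\bv(x,k')|$ times $x^{2\kappa}$ and $\int_0^x(x/t)^{2\kappa}dt$ respectively. Both factors are $O(x)$ because $2\kappa<1$.

\medskip

Denote by $\langle\cdot\rangle_J$ the mean value over a segment $J$.

\claim{Statement 1}{The weight $w(k)=|e_1(k)|^2+|e_1(-k)|^2$ satisfies the Muckenhoupt condition $(A_2)$: $\ \sup_J\langle w\rangle_J\langle w^{-1}\rangle_J<\infty$.}

{\bf Proof.} For almost all real $k$ the vector $\widetilde\ba(x,k)=\sigma_1\ba(x,-k)$ is a second solution of (\ref{sys}). The determinant $\det(\ba,\widetilde\ba)$ does not depend on $x$, so it equals $1$ by (\ref{m}). From (\ref{det}) we have $|e_1(-k)|=|\det(\bv,\widetilde\ba)|$. Since $\bv=\det(\bv,\widetilde\ba)\,\ba-\det(\bv,\ba)\,\widetilde\ba$, it follows that
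$$
A^{-1}|\bv|^2\leqslant w\leqslant A\,|\bv|^2,\qquad A=|\ba|^2+|\widetilde\ba|^2 .
$$
Let $|J|=1/x$ with $x\geqslant x_0$, and let $\Lambda_J$ be the value of $|\bv(x,\cdot)|$ at the centre of $J$. Then $|\bv(x,k)|\asymp\Lambda_J$ on $J$ by Lemma 3, and $\langle A(x,\cdot)\rangle_J\leqslant C$ by (\ref{m}). Therefore
\begin{equation}
\langle w\rangle_J\leqslant C\Lambda_J^2,\qquad\langle w^{-1}\rangle_J\leqslant C\Lambda_J^{-2}. \label{a2}
\end{equation}
For $x=x_0$ we have $\Lambda_J\asymp1$, which settles the case of longer segments as well.

\medskip

By (\ref{det}) the function $e_1/(k+i)$ lies in ${\rm H}_2^+$. Write $e_1=\theta e_o$ with $\theta$ inner and $e_o$ outer. Then $\theta$ is also the inner factor of $e$. Let $B$ be the Blaschke product with zeroes $k_j$.

\claim{Statement 2}{If $S\in{\rm L}_\infty(\R)$, then $\theta=B$ up to a constant factor.}

{\bf Proof.} Now $|e_1|^2\asymp w$, so $\langle|e_1|^2\rangle_J\geqslant c\Lambda_J^2$ by (\ref{a2}). Let $|J|=1/x$ and $0<y\leqslant1/x$. Summing (\ref{tail}) over dyadic values of $r$ we obtain
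$$
\int_\R|\bm(x,\xi+iy)-\bm(x,\xi)|^2d\xi\leqslant C\int_x^\infty|{\bf K}(x,t)|^2\min(1,y^2t^2)\,dt\leqslant\frac Cx\,(xy)^{1-2\kappa}.
$$
Since $e_1=\det(e^{ikx}\bv,\bm)$, this and Lemma 3 give
$$\big\langle|e_1(\cdot+iy)-e_1|^2\big\rangle_J\leqslant C(xy)^{1-2\kappa}\Lambda_J^2 .$$
Thus $\langle|e_1(\cdot+iy)|^2\rangle_J\geqslant c\Lambda_J^2$ for $y=\varepsilon|J|$, with a small $\varepsilon$ independent of $J$.

Let $\nu$ be the singular measure of $\theta$. For $\xi\in J$ and this $y$ we have $|\theta(\xi+iy)|\leqslant\exp(-c\,\nu(J)/|J|)$. Also $|e_o(\xi+iy)|^2$ does not exceed the Poisson integral of $w$, which for an $(A_2)$ weight is at most $C\langle w\rangle_J\leqslant C\Lambda_J^2$. Hence $\nu(J)\leqslant C|J|$ for all short segments, and $\nu=0$. A factor $e^{iak}$ with $a>0$ is excluded because $e(iy)\to1$ as $y\to\infty$.

\sect{\S\,5. Completeness of wave operators and the resolvent test}

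For $U\in{\rm L}_2(\R)$ put
$$[U](x)=\frac1{2\pi}\int_\R e^{i\xi x}U(\xi)\,d\xi,\qquad x>0.$$
This map is onto $\cH$ and has kernel ${\rm H}_2^+$. Moreover $\sqrt{2\pi}\,\|[U]\|\leqslant\|U\|$, with equality on ${\rm H}_2^-$. If $\xi^2U\in{\rm L}_2$ as well, then $\beta([U])=\frac1{2\pi}\int eU\,d\xi$. So the resolvent of $T_e$ is
\begin{equation}
R_e(k^2)[F]=\Big[\frac F{\xi^2-k^2}\Big]-\frac{e^{ikx}}{2\pi e(k)}\int_\R\frac{e(\xi)F(\xi)}{\xi^2-k^2}\,d\xi. \label{res}
\end{equation}
We note that $|k|y\leqslant\dist(k^2,\R_+)\leqslant2|k|y$ for $k\in\C_+$. The closed span of the root vectors of $T_e$ is $[\overline B\,{\rm H}_2^+]$, since $\overline B\,{\rm H}_2^+\ominus{\rm H}_2^+$ is spanned by the fractions $(\xi-k_j)^{-l}$, with $l$ not exceeding the multiplicity of $k_j$.

\claim{Lemma 4}{If $e(k)\ne0$, then
\begin{equation}
1+|k|y\,\|R_e(k^2)\|\,\geqslant\,\frac1{4|\theta(k)|}\,. \label{low1}
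\end{equation}
For almost all real $k_0$, with $k=k_0+iy$,
\begin{equation}
1+\liminf_{y\downarrow0}|k|y\,\|R_e(k^2)\|\,\geqslant\,\frac14\,|S(k_0)|. \label{low2}
\end{equation}}

Taking the supremum over $F$ in (\ref{res}) we get
$$
1+|k|y\,\|R_e(k^2)\|\,\geqslant\,\frac{|k|}{|e(k)|}\Big(\frac y{4\pi}\int_\R\frac{|e(\xi)|^2d\xi}{|\xi^2-k^2|^2}\Big)^{1/2}.
$$
By the Fatou theorem the right-hand side tends to $\frac14(1+|S(k_0)|^2)^{1/2}$, which gives (\ref{low2}). The integral equals $\|g\|^2$, where $g(\xi)=e(\xi)\,\theta(\xi)^{-1}(\xi-\overline k)^{-1}(\xi+k)^{-1}$ belongs to ${\rm H}_2^+$. The inequality $\|g\|^2\geqslant4\pi y|g(k)|^2$ gives (\ref{low1}).

\medskip

Denote by ${\cal O}$ the closed subspace of those $U\in{\rm L}_2(\R)$ for which $eU$ is odd.

\claim{Statement 3}{If $S\in{\rm L}_\infty(\R)$, then ${\rm L}_2(\R)={\cal O}\,\dot+\,\overline B\,{\rm H}_2^+$.}

{\bf Proof.} The weight $\mu=|e_1|^{-2}\asymp w^{-1}$ satisfies $(A_2)$. By the Hunt--Muckenhoupt--Wheeden theorem (see [17, Ch.\,VI]), ${\rm L}_2(\mu)$ is the direct sum of the closed spans $H^\pm$ of the fractions $(\xi-z)^{-1}$, $z\in\C_\mp$. Also $H^+=e_o{\rm H}_2^+$ by the Beurling theorem. Multiplication by $e_1$ maps ${\rm L}_2(\R)$ unitarily onto ${\rm L}_2(\mu)$. By Statement 2 it takes $\overline B\,{\rm H}_2^+$ to $H^+$. It takes ${\cal O}$ to the set of fixed points of the involution
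$$
({\cal R}F)(\xi)=-\Big(\frac{\xi+i}{\xi-i}\Big)^nF(-\xi),
$$
which is bounded since $\mu(-\xi)\asymp\mu(\xi)$.

We have ${\cal R}H^+\subset H^-$, so $H^+$ contains no non-zero fixed point. It remains to show that each $F\in H^-$ is congruent modulo $H^+$ to a fixed point. If $n=1$, then $(\xi-i)^{-1}$ is a fixed point, and after subtracting a multiple of it we may assume $F(-i)=0$. In both cases ${\cal R}F\in H^+$, and $F+{\cal R}F$ is the required point.

\claim{Lemma 5}{For every $U\in{\rm L}_2(\R)$ one has $K[e^{-it\xi^2}U]\to0$ as $t\to\pm\infty$.}

By density we may assume that $U$ is bounded. The functions $[e^{-it\xi^2}U]$ tend weakly to zero, and $K$ followed by restriction to $[0,r]$ is compact. It is therefore enough to prove that for $r\geqslant x_0$
\begin{equation}
\int_r^{2r}|K[U](x)|^2dx\,\leqslant\,Cr^{-1/2}\big(\|U\|_2+\|U\|_\infty\big)^2 , \label{blk}
\end{equation}
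since the right-hand side is unchanged when $U$ is multiplied by $e^{-it\xi^2}$.

Put $\bb=\ba-(e^{i\xi x},0)$, so that $2\pi K[U](x)=\int(b_++b_-)U\,d\xi$. Divide $[r,2r]$ into $N=\lceil\sqrt r\,\rceil$ segments $[p,q]$ with $\int_p^q|Q|\,dx\leqslant C/N$. On each of them
$$
\bb(x,\xi)=e^{i\xi(x-q)\sigma_3}\bb(q,\xi)-\int_x^qe^{i\xi(x-\tau)\sigma_3}Q(\tau)\sigma_1\ba(\tau,\xi)\,d\tau .
$$
By (\ref{m}) and the Plancherel and Minkowski inequalities, the norm of $K[U]$ in ${\rm L}_2(p,q)$ is at most $C(r^{-1/2}+N^{-1})(\|U\|_2+\|U\|_\infty)$. Summing the squares gives (\ref{blk}).

\bigskip

{\bf Proof of Theorem 2.} Let $S\in{\rm L}_\infty$ and put $\cH_c=(I+K)[{\cal O}]$. By Statement 3 the map $U\mapsto(I+K)[U]$ is an isomorphism of ${\cal O}$ onto $\cH_c$, and $\cH=\cH_c\,\dot+\,\cH_d$. For $F\in{\cal O}$ the integral in (\ref{res}) vanishes. So this isomorphism transforms multiplication by $\xi^2$ into $L_c$.

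Given $U\in{\cal O}$, let $U_\pm$ be the odd function equal to $U$ for $\pm\xi>0$. Since $U(\xi)=-S(\xi)U(-\xi)$ and $S(-\xi)=1/S(\xi)$, the maps $U\mapsto[U_\pm]$ are isomorphisms of ${\cal O}$ onto $\cH$. Define
$$W_\pm[U_\pm]=(I+K)[U],\qquad Z_\pm=W_\pm^{-1}(I-P).$$
These operators satisfy the three identities of the theorem, and $U_+=SU_-$ for $\xi>0$.

The difference $U-U_\pm$ is supported in $\mp\xi>0$. The corresponding free wave leaves the half-axis $x>0$, that is, $[e^{-it\xi^2}(U-U_\pm)]\to0$ as $t\to\pm\infty$. Together with Lemma 5 this gives
$$e^{-itL_c}W_\pm\varphi-e^{-itT}\varphi\to0,\qquad t\to\pm\infty,$$
for all $\varphi\in\cH$. Applying the uniformly bounded operators $e^{itL_c}(I-P)$ and $e^{itT}$ we obtain the two limit formulas.

Conversely, suppose the decomposition exists. For $F\in\overline B\,{\rm H}_2^+\cap{\rm H}_2^-$ the last term of (\ref{res}) equals $-iF(k)e^{ikx}/2k$ by the Cauchy formula, and $|F(k)|\leqslant C\|F\|y^{-1/2}/|B(k)|$. So the resolvent on $\cH_d$ is bounded by $C/(|k|y\,|B(k)|)$. On $\cH_c$ it is bounded by $C/|{\rm Im}\,k^2|$. Since $|B(k_0+iy)|\to1$ almost everywhere, (\ref{low2}) shows that $S\in{\rm L}_\infty$.

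\bigskip

{\bf Proof of Theorem 3.} The implication $(a)\Rightarrow(b)$ is evident. Assume $(b)$ and let $d(k)=\inf_j|k-k_j|$. We have $|k+k_j|\geqslant y$ and $\max(|k-k_j|,|k+k_j|)\geqslant|k|$. Hence
$$\dist(k^2,\sigma(L))\geqslant|k|\min(y,d(k)).$$
At almost every real $k_0$ the function $e$ has a non-zero angular limit, so $d(k_0+iy)\geqslant y/2$ for small $y$. Now (\ref{low2}) gives $S\in{\rm L}_\infty$, and Statement 2 and (\ref{low1}) give
$$|B(k)|\geqslant c\min(1,d(k)/y).$$
Letting $k\to k_j$ we get $|B'(k_j)|\,{\rm Im}\,k_j\geqslant c$. This says that the zeroes are simple and that the products in $(c)$ are bounded below.

Assume $(c)$. By the Shapiro--Shields theorem (see [18]), under this condition on $k_j$ the normalized exponentials $e^{ik_jx}$ form a Riesz basis in their closed span. So $L|\cH_d$ is similar to a diagonal operator, and Theorem 2 gives $(a)$.

Suppose next that $\|(L-\la I)^{-1}\|\leqslant C/|{\rm Im}\,\la|$. Then all $k_j$ are purely imaginary, (\ref{low2}) gives $S\in{\rm L}_\infty$, and (\ref{low1}) gives $|B(k)|\geqslant c\,|{\rm Re}\,k|/|k|$. Letting $k\to k_j$ horizontally we again obtain $(c)$. Thus $L$ is similar to a normal operator with real spectrum. The converse is evident, and the last assertion follows from Theorem 2.

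\sect{\S\,6. Sharpness of the constant}

Here we prove part $(i)$ of Theorem 4. Take a smooth real function $g$ on $(0,\infty)$ with $g'>0$, equal to $-x^{-3}$ for small $x$ and to $\log x$ for large $x$. Put
$$\phi=\frac{\sqrt{g'}}{g+i}\,,\qquad Q=\phi'/\phi,\qquad V=\phi''/\phi=Q'+Q^2 .$$
Near zero $\phi=\sqrt3\,x/(ix^3-1)$, so $V$ is smooth on $[0,\infty)$. For large $x$ we have $Q=-\frac1{2x}-\frac1{x(\log x+i)}$. Hence $x^2V\to3/4$ and $a\int_a^\infty|Q|^2dx\to1/4$.

The function $1/\phi$ equals $pg+ip$ with $p=(g')^{-1/2}$. Both $p$ and $pg$ solve $z''=\widetilde Vz$ with the real potential $\widetilde V=p''/p$, and therefore $Q^2-Q'=\widetilde V$. It follows that $z=s'-Qs$ satisfies $-z''+\widetilde Vz=k^2z$. Since $\phi z=-k^2\int_0^x\phi s\,dt$, we also have $z\sim-k^2x^2/3$ at zero.

For real $k\ne0$ the solution $z$ is therefore real and non-trivial. At infinity it equals $\frac12\big(e(-k)e^{ikx}+e(k)e^{-ikx}\big)+o(1)$, whence $e(-k)=\overline{e(k)}\ne0$ and $|S|=1$. If $e(k)=0$ with $k\in\C_+$, then $z$ decays exponentially, and integration by parts gives
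$$k^2\int_0^\infty|z|^2dx=\int_0^\infty|z'-zp'/p|^2dx\geqslant0 ,$$
which is impossible. So $e$ has no zeroes in $\C_+$, and $\sigma(L)=[0,\infty)$.

On the other hand
$$\int_0^\infty|\phi|^2dx=\int_\R\frac{dg}{g^2+1}=\pi,\qquad\int_0^\infty\phi^2dx=\int_\R\frac{dg}{(g+i)^2}=0 .$$
Thus $\phi\in\ker L$, and $\phi$ is orthogonal to $\ker L^*=\C\overline\phi$. So $\phi$ lies in the closure of the range of $L$. Under (\ref{lrg}) the operators $\varepsilon(L+\varepsilon I)^{-1}$ would tend strongly to zero on that closure as $\varepsilon\downarrow0$, whereas they leave $\phi$ fixed. Hence $(b)$ and $(a)$ fail.

\sect{\S\,7. Failure of the resolvent test}

In this section $V=Q'+Q^2$ on the whole half-axis, where $Q$ is smooth, vanishes near zero, and is bounded together with $Q'$. We put $\bv=(iks+s^{[1]},iks-s^{[1]})$, which is the solution of (\ref{sys}) with $\bv(0)=(1,-1)$, and $\zeta=v_+/v_-$. Note that $\zeta(x,-k)=1/\zeta(x,k)$.

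The resolvent will be controlled by $\zeta$, and similarity by the spectral density $1/(v_+v_-)$. We shall make $\log|\zeta|$ behave like a bounded martingale, and the logarithm of the modulus of the density like a martingale transform of it with infinite exponential moment.

\claim{Lemma 6}{Suppose that $|v_+|\leqslant C_0|v_-|$ for all $x\geqslant0$ and real $k$, and that
$$C_0\int_t^x|Q|\,d\tau\leqslant\frac18\log\frac xt+C,\qquad0<t<x.$$
Then $v_-(x,k)\ne0$ for ${\rm Im}\,k\geqslant0$, and $\|(L-k^2I)^{-1}\|\leqslant C/(|k|y)$ for all $k\in\C_+$.}

The function $-e^{ikx}v_-$ equals $1$ at $x=0$ and has no real zeroes. It tends to $1$ as $k\to\infty$ in $\overline{\C_+}$, uniformly for bounded $x$. By the argument principle and continuity in $x$ it has no zeroes in $\C_+$. So $\zeta(x,\cdot)$ is bounded and analytic there, and $|\zeta|\leqslant C_0$ by the maximum principle. From $v_-'=(-ik+Q\zeta)v_-$ we get
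$$|v_-(t)/v_-(x)|\leqslant Ce^{-y(x-t)}(x/t)^{1/8},\qquad t\leqslant x.$$

Put $G(x)=-\int_x^\infty Qv_-^{-2}d\tau$. Summation over the segments $[2^jx,2^{j+1}x]$ shows that $|v_-^2G|\leqslant Cp(yx)$, where $p(\tau)=1+\tau^{-1/4}$. The vector $(v_+G+1/v_-,\,v_-G)$ solves (\ref{sys}), and the sum $\psi$ of its components satisfies $s\psi'-s'\psi=1$. Using $|s|\leqslant C|v_-|/|k|$ and $x/t\leqslant(1+y(x-t))(1+1/(yt))$ we estimate the Green function:
$$|s(t)\psi(x)|\,\leqslant\,\frac C{|k|}\,e^{-y(x-t)/2}\,p(yt)\,p(yx),\qquad t\leqslant x.$$
As $p$ is locally square integrable, the corresponding operator has norm at most $C/(|k|y)$. It is a right inverse of $L-k^2I$. Since $L^*$ is the complex conjugate of $L$, it is the inverse.

\medskip

Consider now the auxiliary system
\begin{equation}
p_+'=q(x)e^{-2i\xi x}p_-,\qquad p_-'=r(x)e^{2i\xi x}p_+,\qquad p_\pm(0)=\pm1,\quad\xi\in\R. \label{akns}
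\end{equation}
A {\it pulse} is a function in $C_0^\infty(X,2X)$ with ${\rm L}_1$-norm at most $e^{-5}$, added either to $q$ or to $r$. A {\it train} is a pair $(q,r)$ made of finitely many pulses with $X_1\geqslant1$ and $X_{j+1}\geqslant e^8X_j$. Denote by $\rho(\xi)$ and $D(\xi)$ the values of $\log|p_+/p_-|$ and $|p_+p_-|^{-1}$ to the right of the last pulse.

\claim{Lemma 7}{For every $N$ there is a train such that $\big|\log|p_+/p_-|\big|\leqslant4$ for all $x$ and $\xi$, and $\int_{-1}^1D\,d\xi>N$.}

A $q$-pulse leaves $p_-$ unchanged and adds $p_-\int qe^{-2i\xi x}dx$ to $p_+$. An $r$-pulse acts symmetrically. So if $\sup|\rho|<7/2$ before a pulse, then $|\log|p_+/p_-||\leqslant4$ throughout it. Put
$${\cal E}=\int_{-1}^1(9-\rho^2)_+\,D\,d\xi\,\leqslant\,9\int_{-1}^1D\,d\xi .$$
For the empty train ${\cal E}=18$. It suffices to prolong any train with $\sup|\rho|<7/2$ so that this inequality holds after each new pulse, while ${\cal E}$ is multiplied by at least an absolute constant greater than $1$.

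Choose finitely many disjoint segments $J\subset(-1,1)$ on each of which $|\rho|<3$ and $\rho$ varies by at most $1/2$. By continuity this can be done so that their middle halves carry at least a third of ${\cal E}$. Let $\chi_J$ be affine copies of a fixed smooth function with values in $[0,1]$, supported in $J$ and equal to $1$ on its middle half. Let $\rho_J$ be the value of $\rho$ at the centre of $J$, and let $\delta$ be a small absolute constant. According as $\rho_J\geqslant0$ or $\rho_J<0$, define a Schwartz function by
$$
\int qe^{-2i\xi x}dx=\delta e^{\rho_J}\chi_J(\xi)e^{-3iX\xi}\qquad\mbox{or}\qquad
\int re^{2i\xi x}dx=\delta e^{-\rho_J}\chi_J(\xi)e^{3iX\xi}.
$$
Below the upper sign refers to the first case. This function is a fixed profile translated by $3X/2$, and its ${\rm L}_1$-norm is at most $C\delta$ with an absolute $C$. A smooth cut-off to $(X,2X)$ makes it a pulse and changes its Fourier transform by $o(1)$ as $X\to\infty$.

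Up to this error, the pulse multiplies $p_\pm$ by $1+b(\xi)e^{i\vartheta}$, where $\vartheta=\mp3X\xi+\vartheta_0(\xi)$ with $\vartheta_0$ continuous. Here $0\leqslant b\leqslant2\delta$, $b=0$ outside $J$, and $b\geqslant\delta/2$ on the middle half. Thus $\rho$ becomes $\rho\pm\tau$ and $D$ becomes $De^{-\tau}$, where $\tau=\log|1+be^{i\vartheta}|$. In particular $|\rho|\leqslant3+O(\delta)$ on $J$, and the inequality $\sup|\rho|<7/2$ is preserved.

As $X\to\infty$, the new integrand of ${\cal E}$ may be replaced on $J$ by its mean over $\vartheta$. The mean of $\tau$ is $0$ and that of $\tau^2$ is $b^2/2+O(b^4)$. So the mean of $e^{-\tau}(9-(\rho\pm\tau)^2)$ equals
$$
9-\rho^2+\frac{b^2}4\,(7-\rho^2\pm4\rho)+O(b^3)\ \geqslant\ 9-\rho^2+b^2 ,
$$
because $-1/2\leqslant\pm\rho\leqslant3$ on $J$ and $\delta$ is small. We treat the segments one after another, taking $X$ very large each time. Up to an arbitrarily small error, ${\cal E}$ increases by at least $\delta^2/4$ times the integral of $D$ over the middle halves, hence by at least $\delta^2{\cal E}/108$. The lemma is proved.

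\bigskip

{\bf Proof of Theorem 4$(ii)$.} We may assume $\Omega(x)\leqslant\sqrt x$ for large $x$. Given a train from Lemma 7 and a small $\eta>0$, put
$$Q_\eta(x)=\eta\,q(\eta x)e^{2ix}+\eta\,r(\eta x)e^{-2ix}.$$
The functions $u_\pm=e^{\mp ikx}v_\pm$ satisfy $u_\pm'=Q_\eta e^{\mp2ikx}u_\mp$. For $k=1+\eta\xi\geqslant0$ this is the rescaled system (\ref{akns}), with additional coefficients $\eta\,r(\eta x)e^{-2i(k+1)x}$ and $\eta\,q(\eta x)e^{2i(k+1)x}$. These have bounded ${\rm L}_1$-norms, and their antiderivatives are $O(\eta)$. Integration by parts and the Gronwall inequality give
\begin{equation}
u_\pm(x,k)=p_\pm(\eta x,\xi)+O(\eta) \label{avg}
\end{equation}
uniformly in $x\geqslant0$ and $k\geqslant0$. So for small $\eta$ we have $\sup|\log|\zeta||<5$, the supremum being taken over all $x\geqslant0$ and real $k$.

We construct compactly supported functions $Q_m$ with this last property, starting from $Q_0=0$ and putting
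$$Q_m(x)=Q_{m-1}(x)+\tau\,Q_\eta(\tau x).$$
At each step we first choose $N$ large, then $\eta$ small, and then $\tau$ small. Let $L_m$ be the corresponding operator.

Beyond the support of $Q_{m-1}$ we have $\bu(x,k)=\Psi(\tau x,k/\tau)\,\bu_{m-1}(k)$. Here $\bu_{m-1}$ is the final value of $\bu$ for $Q_{m-1}$, and $\Psi$ is the fundamental matrix of the system for $u_\pm$ with potential $Q_\eta$. When $|k|/\tau$ is large, $\Psi$ is uniformly close to $I$ by the Riemann--Lebesgue lemma. Otherwise $k$ is small, and $\bu_{m-1}(k)$ is close to $\bu_{m-1}(0)=c_m(1,-1)$ with $c_m\ne0$. Hence the inequality $\sup|\log|\zeta||<5$ persists for small $\tau$.

For small $\tau$ the spacing $X_{j+1}\geqslant e^8X_j$ of the rescaled pulses persists as well. The quantity $\sup x^2|Q'+Q^2|$ of the new piece does not depend on $\tau$, while its support recedes to infinity. So we can also ensure that its potential is bounded by $\Omega(x)/x^2$, and that the piece, its derivative and its potential are uniformly as small as we please.

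Each $Q_m$ and the limit $Q$ satisfy the hypotheses of Lemma 6 with $C_0=e^5$, since at most $2+\frac18\log(x/t)$ pulses meet $[t,x]$. For the limiting operator $L$ we get $\sigma(L)=[0,\infty)$ and (\ref{lrg}). As $V$ is integrable and $Q\to0$, we also have $|S(k)|=\lim_{x\to\infty}|\zeta(x,k)|\leqslant e^5$. Thus $(b)$ and $(c)$ hold.

It remains to make the group unbounded. The Jost function of $L_m$ equals $-u_-(\infty,k)$, and by Lemma 6 it has no zeroes in $\overline{\C_+}$. Naimark's expansion [3] then gives, for compactly supported $f$,
\begin{equation}
\int_0^\infty(e^{itL_m}f)\,f\,dx=\frac2\pi\int_0^\infty e^{itk^2}\Big(\int_0^\infty ks(x,k)f(x)\,dx\Big)^2\frac{dk}{e(k)e(-k)}\,. \label{nai}
\end{equation}
Let $C_m=\sup_t\|e^{itL_m}\|$. By the theorem of Sz.-Nagy [19], a group bounded by $C_m$ is similar to a unitary one, with $\|Y\|\,\|Y^{-1}\|\leqslant C_m^2$ for the similarity $Y$. So the measure in (\ref{nai}) has total variation at most $C_m^2\|f\|^2$.

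Take $f=\sin\tau x$ on the segment $1/2\leqslant\eta\tau x\leqslant1$, where $Q_m=0$, and $f=0$ elsewhere. Then $\|f\|^2\leqslant1/(2\eta\tau)$. Let $k=\tau(1+\eta\xi)$ with $|\xi|\leqslant1$. On this segment $ks=c_m\sin kx+o(1)$ as $\tau\to0$, so the inner integral in (\ref{nai}) has modulus at least $|c_m|/(10\eta\tau)$. By (\ref{avg}) we have $|e(k)e(-k)|^{-1}\geqslant D(\xi)/(2|c_m|^2)$. The total variation is therefore at least $N/(100\pi\eta\tau)$, and
$$C_m^2\geqslant N/200 .$$
Choose $N$ so that $\|e^{it_mL_m}\|>m$ for some $t_m$. Then make all later pieces of the potential so small in the uniform norm that $\|e^{it_mL}-e^{it_mL_m}\|\leqslant1$. The group $e^{itL}$ is unbounded. Since $\sigma(L)$ is real, $L$ is not similar to a normal operator, and the proof is complete.

\bigskip

Theorem 4 leaves one range undecided. We have not determined whether $(b)$ implies $(a)$ when the upper limit in (\ref{H}) is finite but not less than $1/4$. By part $(i)$, condition $(c)$ no longer implies $(a)$ there.

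\sect{References}

\begin{enumerate}
\item Kato T. \, Wave operators and similarity for some non-selfadjoint operators, Math. Annalen, 1966, v.162, p.258-279.

\item Stepin S. A. \, Complete wave operators in non-selfadjoint Kato model of smooth perturbation theory, arXiv:1711.02380.

\item Naimark M. A. \, Investigation of the spectrum and the expansion in eigenfunctions of a non-selfadjoint differential operator of the second order on a semi-axis, Proc. Mos. Math. Soc., 1954, v.3, p.181-270.

\item Levin B. Ya. \, Transformations of Fourier and Laplace types by means of solutions of differential equations of second order, Dokl. Akad. Nauk SSSR, 1956, v.106, p.187-190.

\item Stankevich I. V. \, On linear similarity of certain non-selfadjoint operators to selfadjoint operators and on the asymptotic behavior for $t\to\infty$ of the solution of a non-stationary Schroedinger equation, Mat. Sbornik, 1966, v.69, p.161-207.

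\item Faupin J., Fr\"ohlich J. \, Asymptotic completeness in dissipative scattering theory, Adv. Math., 2018, v.340, p.300-362.

\item Faupin J., Frantz N. \, Spectral decomposition of some non-self-adjoint operators, arXiv:2203.12406.

\item Frantz N. \, Scattering theory for some non-self-adjoint operators, arXiv:2302.07519.

\item Derezi\'nski J., Richard S. \, On Schr\"odinger operators with inverse square potentials on the half-line, Ann. Henri Poincar\'e, 2017, v.18, p.869-928.

\item Naboko S. N. \, Conditions for similarity to unitary and selfadjoint operators, Funct. Anal. Appl., 1984, v.18, p.13-22.

\item Benamara N.-E., Nikolski N. \, Resolvent tests for similarity to a normal operator, Proc. London Math. Soc., 1999, v.78, p.585-626.

\item Nikolski N., Treil S. \, Linear resolvent growth of rank one perturbation of a unitary operator does not imply its similarity to a normal operator, J. Anal. Math., 2002, v.87, p.415-431.

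\item Maz'ya V. G., Verbitsky I. E. \, Boundedness and compactness criteria for the one-dimensional Schr\"odinger operator, in: Function spaces, interpolation theory and related topics, de Gruyter, 2002, p.369-382.

\item Damanik D., Killip R. \, Half-line Schr\"odinger operators with no bound states, Acta Math., 2004, v.193, p.31-72.

\item Volberg A., Yuditskii P. \, On the inverse scattering problem for Jacobi matrices with the spectrum on an interval, a finite system of intervals or a Cantor set of positive length, Comm. Math. Phys., 2002, v.226, p.567-605.

\item Pearson D. B. \, Singular continuous measures in scattering theory, Comm. Math. Phys., 1978, v.60, p.13-36.

\item Garnett J. B. \, Bounded analytic functions, Academic Press, 1981.

\item Nikolskii N. K. \, Treatise on the shift operator, Springer-Verlag, 1986.

\item Sz.-Nagy B. \, On uniformly bounded linear transformations in Hilbert space, Acta Sci. Math. (Szeged), 1947, v.11, p.152-157.
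\end{enumerate}
\end{document}
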